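# Control sets of linear systems on arbitrary connected Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a linear control system on a connected Lie group $G$ with radical $R$, assuming only the Lie algebra rank condition. The number of control sets with nonempty interior is at most the number of components of a minimal parabolic subgroup of $G/R$, and this bound is attained on every $G$. This characterizes the groups on which uniqueness always holds, and all solvable groups are among them. Whenever the number is finite, the control sets are right translates of one another. If moreover the drift preserves a Levi subalgebra, the number is either zero or the number of components of the parabolic subgroup given by the flag type of the system.

## 1. Introduction

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$. A *linear system* on $G$ is
$$\Sigma:\qquad \dot g=\mathcal X(g)+\sum_{j=1}^m u_j(t)X^j(g),\qquad u(t)\in\Omega .$$
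The $X^j$ are right invariant, and the flow $\varphi_t$ of $\mathcal X$ consists of automorphisms, with $(d\varphi_t)_e=e^{t\mathcal D}$. Controls are measurable and locally bounded. The range $\Omega\subset\mathbb R^m$ is any set with nonempty interior.

We always assume the *Lie algebra rank condition* (LARC): the smallest $\mathcal D$-invariant subalgebra containing the $X^j$ is $\mathfrak g$.

A *control set* is a maximal nonempty set $\mathcal C$ such that

- (i) from each point of $\mathcal C$ some forward trajectory stays in $\mathcal C$;
- (ii) $\mathcal C$ lies in the closure of the reachable set of each of its points.

Let $n=n(\Sigma)\in\{0,1,\dots,\infty\}$ be the number of control sets with nonempty interior.

Let $\mathfrak g^+,\mathfrak g^0,\mathfrak g^-$ be the sums of the generalized eigenspaces of $\mathcal D$ for eigenvalues with positive, zero and negative real part. Let $G^+,G^0,G^-$ be the corresponding connected subgroups, and put $G^{\pm,0}=G^0G^\pm$.

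### Previous results

The following results concern bounded $\Omega$ with $0\in\operatorname{int}\Omega$. Write $\mathcal A$ for the reachable set of $e$. Openness of $\mathcal A$ is strictly stronger than LARC.

- Ayala, Da Silva and Zsigmond [1] assume that $\mathcal A$ is open and that the semisimple subgroups of $G$ have finite center. They prove $n=1$ if $G$ is solvable or $G^0$ is compact.
- Ayala, Da Silva, Jouan and Zsigmond [2] treat semisimple $G$ with finite center and $\mathcal A$ open. They show that $n>1$ occurs, and that every control set with nonempty interior is *contained in* a right translate of the one around $e$. If $\mathcal D$ has no nilpotent part, they show that these translates are exactly the control sets, so that $n$ is the index of a stabilizer.
- Under LARC alone, Da Silva and Penagos Rojas [3] prove $n=1$ for nilpotent $G$ when the singular set of $\mathcal X$ is compact. Da Silva [4] proves $n=1$ for solvable $G$ when the nilpotent part of the generalized kernel of the drift is compact.

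### New results

Let $R$ be the radical of $G$, and let $q:G\to\bar G=G/R$ be the projection. Let $B$ be a minimal parabolic subgroup of $\bar G$, with $B=\bar G$ if $\bar G$ is compact or trivial. Put
$$\nu(G)=|\pi_0(B)|\in\{1,2,\dots,\infty\}.$$
This is finite whenever $\bar G$ has finite center. Two further groups are attached to $\Sigma$.

**The group $Z$.** Form $\hat G=G\rtimes\mathbb R$ with $(g,t)(h,s)=(g\varphi_t(h),t+s)$. Its Lie algebra is $\hat{\mathfrak g}=\mathfrak g\oplus\mathbb R\xi$, where $\exp(t\xi)=(e,t)$ and $\operatorname{ad}\xi|_{\mathfrak g}=\mathcal D$. Let $\delta$ be the derivation of $\hat{\mathfrak g}$ that acts by $\operatorname{Re}\alpha$ on the generalized $\alpha$-eigenspace of $\operatorname{ad}\xi$. Put
$$Z=\{z\in G:\ \operatorname{Ad}(z)\text{ commutes with }\delta\text{ on }\hat{\mathfrak g}\}.$$

**The flag type.** There is a unique $X\in\bar{\mathfrak g}$ with $q(\varphi_t g)=e^{tX}q(g)e^{-tX}$. Let $\Lambda\subset\bar G$ be the semigroup of points reachable from $e$ by the right-invariant system $X+\sum u_j\,dq(X^j)$. It has a smallest nonempty closed invariant set $I\subset\bar G/B$ (see (F4) below). Let $\tilde I\subset\bar G$ be the preimage of $I$, and put
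$$P_\Lambda=\{g\in\bar G:\ \tilde Ig=\tilde I\}\supset B .$$
This is the parabolic subgroup that defines the flag type of $\Lambda$ in the sense of San Martin and Tonelli [7].

**Theorem A.** *For every linear system satisfying LARC on a connected Lie group $G$,*
$$n\le\nu(G).$$
*Suppose $0<n<\infty$, and let $\mathcal C$ be any control set with nonempty interior.*

*(a) We have $\mathcal CG^0=\mathcal C$, and every control set with nonempty interior equals $\mathcal Cz$ for some $z\in Z$. No trajectory leads from one of them to another.*

*(b) The subgroup $\Gamma=\{z\in Z:\mathcal Cz=\mathcal C\}$ has finite index in $Z$, equal to $|\pi_0(P_\Lambda)|$. Hence $n\le|\pi_0(P_\Lambda)|$.*

*(c) If $\mathcal D$ preserves a Levi subalgebra of $\mathfrak g$, then every $\mathcal Cz$ with $z\in Z$ is a control set, and $n=|\pi_0(P_\Lambda)|$.*

The hypothesis of (c) holds for every drift if $G$ is solvable, semisimple or reductive. On any $G$ it holds if $\mathcal D$ is diagonalizable over $\mathbb C$. If $\mathcal A$ is open, as in [1, 2], then $n>0$.

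**Theorem B.** *Every connected Lie group $G$ carries a linear system, with $\Omega$ a compact ball about $0$ and $\mathcal A$ open, for which $n=\nu(G)$. If $\nu(G)<\infty$, every value $|\pi_0(P)|$ with $P\subset\bar G$ parabolic occurs in this way.*

**Corollary C.**

1. *All linear systems on $G$ satisfying LARC have $n\le1$ if and only if $B$ is connected.*
2. *On $\mathrm{SL}_d(\mathbb R)$, $d\ge2$, the possible values of $n$ are exactly $0,1,2,4,\dots,2^{d-1}$.*

The group $B$ is connected if $\bar G$ is trivial, compact or complex, or if $\bar G/B$ is simply connected. The last case includes groups with infinite center, such as the universal cover of $\mathrm{SU}(2,1)$. Compactness of $G^0$ forces $\bar G$ to be compact [1, Proposition 3.2 and its proof].

Thus Corollary C(1) contains both cases of the uniqueness theorem of [1] and determines exactly the groups to which that theorem extends. It also removes the compactness hypotheses from the uniqueness statements of [3, 4].

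Theorem A is new even for semisimple groups with finite center. It drops the openness of $\mathcal A$, replaces the inclusion in [2] by an equality, and settles the case of a drift with nonzero nilpotent part. Section 7 shows that neither the hypothesis $n<\infty$ nor the Levi hypothesis in (c) can be dropped.

Several ideas come from earlier work. The right invariance of reachable sets in §3 originates in [5, 6]. The use of the open Bruhat cell and of translations modulo $G^0$ in §4 follows [1, 2]. Approximating nilpotent elements by elliptic ones is a device from semigroup theory [7, 8]. The bundle argument ending §5 follows [9].

## 2. Preliminaries

### 2.1 Regular points

The group $\hat G$ acts transitively on $G$ by $(g,t)\cdot y=g\varphi_t(y)$. The stabilizer of $e$ is $\exp(\mathbb R\xi)$. For $s=(g,t)$ we have
$$s\cdot(yh)=(s\cdot y)\,\varphi_t(h).\tag{1}$$

The trajectories of $\Sigma$ are the curves $\sigma_u(t)\cdot y$, where $\sigma_u$ is the solution through the identity of the right-invariant system $\xi+\sum u_jX^j$ on $\hat G$. Let $\mathcal S$ be the semigroup of all $\sigma_u(t)$ with $t\ge0$, and let $S=\operatorname{int}\mathcal S\subset G\times(0,\infty)$.

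By LARC the vectors $\xi+\sum u_jX^j$, $u\in\Omega$, generate $\hat{\mathfrak g}$. The accessibility theorem [10] therefore puts the identity in $\operatorname{cl}S$. Also $S\mathcal S\cup\mathcal SS\subset S$, so $S$ is dense in $\mathcal S$. All the sets $S^{\pm1}\cdot y$ are open.

Call $x\in G$ *regular* if $x\in S\cdot x$. Equivalently, the open semigroup $x^{-1}Sx$ contains $\exp(\tau\xi)$ for some $\tau>0$. For regular $x$ we have $\mathcal S^{\pm1}\cdot x=S^{\pm1}\cdot x$, and we put
$$\mathcal C(x)=\operatorname{cl}(S\cdot x)\cap S^{-1}\cdot x .$$

**Lemma 1.** *If $x$ is regular, $\mathcal C(x)$ is a control set with $x$ in its interior. Conversely, an interior point $x$ of a control set $\mathcal C$ is regular, and $\mathcal C=\mathcal C(x)$.*

*Proof.* Let $M$ satisfy (ii), and let $x\in\operatorname{int}M$. The open set $S^{-1}\cdot x$ has $x$ in its closure, so it meets $M$. By (ii) it meets $\mathcal S\cdot y$ for every $y\in M$, so $M\subset S^{-1}\cdot x$. Hence $x$ is regular and $M\subset\mathcal C(x)$.

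Now let $x$ be regular. Then $\mathcal C(x)$ contains the neighbourhood $S\cdot x\cap S^{-1}\cdot x$ of $x$. Each of its points can be steered to $x$, which gives (ii). Steering to $x$ and then repeating a loop at $x$ gives (i). The first paragraph gives maximality and the converse. ∎

In particular, for regular $x$, a point $y$ is regular with $\mathcal C(y)=\mathcal C(x)$ if and only if $y\in S\cdot x\cap S^{-1}\cdot x$.

### 2.2 Facts used

Besides basic Lie theory [11], we use the following facts. Write $\mathfrak r$ for the Lie algebra of $R$. For $*\in\{+,0,-\}$ let $\mathfrak r^*=\mathfrak r\cap\mathfrak g^*$, let $R^*$ be its connected subgroup, and let $\bar G^*=q(G^*)$.

**(F1)** $G^0$ normalizes $G^\pm$, and $\varphi_{\mp t}(g)\to e$ as $t\to\infty$ for $g\in G^\pm$. Moreover $R=R^+R^0R^-=R^-R^0R^+$ ([5, Proposition 2.9], [1, Proposition 3.1]).

**(F2)** A derivation of $\mathfrak g$ that is diagonalizable over $\mathbb C$ preserves some Levi subalgebra (Mostow [12]).

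**(F3)** Let $X=H+E+N$ be the Jordan decomposition of $X$ into commuting hyperbolic, elliptic and nilpotent parts. Let $\bar Z$ be the centralizer of $H$ in $\bar G$.

- The identity component of $\bar Z$ is $\bar G^0$. Its product with the center of $\bar G$ has finite index in $\bar Z$.
- $P=\bar Z\bar G^+$ is parabolic, with identity component $P^0=\bar G^0\bar G^+$.
- $\bar Z\bar G^+\bar G^-$ and $\bar Z\bar G^-\bar G^+$ are open and dense in $\bar G$.
- For parabolic subgroups $P_1\subset P_2$, the space $P_2/P_1$ is compact and connected. Hence $|\pi_0(P_2)|\le|\pi_0(P_1)|$.
- The centralizer in $\bar G$ of a maximal $\mathbb R$-split abelian subalgebra has $\nu(G)$ components.

**(F4)** A subsemigroup $\Lambda\subset\bar G$ with nonempty interior has a smallest nonempty closed invariant subset $I$ in $\bar G/B$, its invariant control set [8]. The image of $I$ in $\bar G/P_\Lambda$ lies in an open Bruhat cell, which is homeomorphic to a Euclidean space [7, §4].

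Facts (F3) and (F4) are usually stated for finite center. They extend to arbitrary center by passing to the adjoint group, because centralizers and parabolic subgroups contain the center.

### 2.3 The group $Z$

By (F2), fix a $\delta$-invariant Levi subalgebra $\mathfrak s\subset\mathfrak g$, with connected subgroup $L$. Identify $\mathfrak s$ with $\bar{\mathfrak g}$ by $dq$, so that $X,H,E,N\in\mathfrak s$. Then $\delta|_{\mathfrak s}=\operatorname{ad}H|_{\mathfrak s}$. Also $\mathfrak g^0=\mathfrak s^0\oplus\mathfrak r^0$, where $\mathfrak s^0$ is the centralizer of $H$ in $\mathfrak s$. Let $Z_L$ be the centralizer of $H$ in $L$.

**Lemma 2.**

1. *$Z$ contains $G^0$ and normalizes $G^0$ and $G^\pm$. For $z\in Z$ we have $\varphi_t(z)\in zG^0$.*
2. *$q(Z)=\bar Z$, $\ Z\cap R=R^0$, and $Z=Z_LG^0$.*
3. *$ZG^+G^-$ and $ZG^-G^+$ are open and dense in $G$.*

*Proof.* (1) Since $\delta$ kills $\mathfrak g^0$, we have $G^0\subset Z$. For $z\in Z$, the map $\operatorname{Ad}(z)$ preserves $\mathfrak g^\pm$, $\mathfrak g^0$ and $\ker\delta=\mathfrak g^0\oplus\mathbb R\xi$. So $z$ normalizes $G^0\rtimes\mathbb R$, and the commutator $z^{-1}\varphi_t(z)$ lies in $G^0$.

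(2) The derivation $\delta-\operatorname{ad}H$ kills $\mathfrak s$, so it commutes with $\operatorname{Ad}(L)$. Thus $Z_L\subset Z$. Clearly $q(Z_L)=\bar Z\supset q(Z)$.

Let $r\in Z\cap R$. By (F1), after multiplying by an element of $R^0$ we may assume $r=r^+r^-$ with $r^\pm\in R^\pm$. The vector $\operatorname{Ad}(r^-)\xi$ lies in $\xi+\mathfrak g^-$. Since $r^-=(r^+)^{-1}r$, it also lies in $\ker\delta\oplus\mathfrak g^+$. Hence it equals $\xi$. So $r^-$ is fixed by every $\varphi_t$, and (F1) gives $r^-=e$. Then $\operatorname{Ad}(r^+)\xi\in(\xi+\mathfrak g^+)\cap\ker\delta$, which likewise gives $r^+=e$. Thus $Z\cap R=R^0$, and $Z=Z_LR^0=Z_LG^0$.

(3) By (F1) and part (1),
$$q^{-1}(\bar Z\bar G^+\bar G^-)=ZG^+RG^-=ZG^+G^-.$$
Now use (F3) and the openness of $q$. The other set is treated symmetrically. ∎

Let $\Delta$ be the kernel of the adjoint action of $L$ on $\hat{\mathfrak g}$. It is central in $\hat G$, so it lies in $Z$ and is fixed pointwise by $\varphi_t$. Connected semisimple linear groups have finite center, so $q(\Delta)$ has finite index in the center of $\bar G$. By (F3) and Lemma 2,
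$$[Z:G^0\Delta]<\infty.\tag{2}$$

### 2.4 An $\mathfrak{sl}_2$-triple

If $N\neq0$, apply the Jacobson–Morozov theorem in the reductive centralizer of $H+E$ in $\mathfrak s$. It gives $Y,N'\in\mathfrak s^0$ commuting with $H$ and $E$, with
$$[Y,N]=2N,\qquad [Y,N']=-2N',\qquad [N,N']=Y.$$
If $N=0$, put $Y=N'=0$.

For $\varepsilon>0$ put
$$W_\varepsilon=N-\varepsilon^2N',\qquad \xi_\varepsilon=\xi-\varepsilon^2N'.$$
By $\mathfrak{sl}_2$-theory, $\operatorname{ad}W_1$ is semisimple on $\hat{\mathfrak g}$ with eigenvalues in $i\mathbb Z$. Moreover $W_\varepsilon$ is conjugate to $\varepsilon W_1$ under $\exp(\mathbb RY)$. Therefore
$$c:=\exp\big((2\pi/\varepsilon)W_\varepsilon\big)\ \text{ is independent of }\varepsilon\text{ and lies in }\Delta\cap G^0.\tag{3}$$

## 3. Right invariance of reachable sets

Let $U\subset\hat G$ be an open semigroup containing $\exp(\tau\xi)$ for some $\tau>0$. Then $A=U\cdot e$ is an open neighbourhood of $e$, and $U\cdot A\subset A$. Put
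$$Q=Q(U)=\{g\in G:\ \varphi_t(g)^{\pm1}\in A\text{ for all }t\in\mathbb R\}.$$
If $(a,t)\in U$ and $g\in Q$, then $ag=(a,t)\cdot\varphi_{-t}(g)\in A$. Thus
$$AQ=A.$$
It follows that $Q$ is a subgroup. It contains every $\varphi$-invariant subgroup that lies in $A$.

We repeatedly use that an additive subsemigroup of $\mathbb R$ containing an interval of positive numbers contains all large numbers.

**Proposition 3.**

1. *$G^+\subset Q$.*
2. *If $\nu(G)<\infty$, then $\Delta\cap Q$ has finite index in $\Delta$.*
3. *If $\Delta\cap Q$ has finite index in $\Delta$, then $G^0\subset Q$.*

*Proof.* For $g\in G^+$ and large $k$ we have $\varphi_{-k\tau}(g)\in A$. So $g=\exp(k\tau\xi)\cdot\varphi_{-k\tau}(g)\in A$, which proves (1).

**An extension step.** Let $\mathfrak h_1\subset\mathfrak h$ be $\mathcal D$-invariant subalgebras, with $\mathfrak h_1$ an ideal in $\mathfrak h$. Suppose that $\langle\exp\mathfrak h_1\rangle\subset Q$ and that $\{e^{t\mathcal D}\}_{t\in\mathbb R}$ is bounded on $\mathfrak h/\mathfrak h_1$. We claim that $\langle\exp\mathfrak h\rangle\subset Q$.

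For small $V\in\mathfrak h$, write $e^{t\mathcal D}V=V_t+V_t'$ with $V'_t\in\mathfrak h_1$ and $V_t$ small uniformly in $t$. Since $\mathfrak h_1$ is an ideal,
$$\varphi_t(\exp V)^{\pm1}\in\exp(\pm V_t)\langle\exp\mathfrak h_1\rangle\subset AQ=A.$$
Thus $\exp V\in Q$, and the claim follows.

**A subgroup $J\subset Q$.** Refine the derived series of $\mathfrak r^0$ to a $\mathcal D$-invariant series with $\mathcal D$-irreducible quotients. The spectrum of $\mathcal D$ on $\mathfrak r^0$ is imaginary, so $e^{t\mathcal D}$ is bounded on each quotient. The extension step gives $R^0\subset Q$.

For $k\ge0$, let $\mathfrak j_k$ be the sum of $\mathfrak r^0$ and the eigenspaces of $\operatorname{ad}Y$ in $\mathfrak s^0$ with eigenvalue at least $k$. These are ideals of the subalgebra $\mathfrak j_0$, and $\mathfrak j_k=\mathfrak r^0$ for large $k$.

On $\mathfrak g^0/\mathfrak r^0$ the derivation $\mathcal D$ acts as $\operatorname{ad}E+\operatorname{ad}N$. Hence each $\mathfrak j_k$ is $\mathcal D$-invariant, and $\mathcal D$ acts on $\mathfrak j_k/\mathfrak j_{k+1}$ as the elliptic operator $\operatorname{ad}E$. The extension step gives
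$$J:=\langle\exp\mathfrak j_0\rangle\subset Q .$$

**Proof of (2).** The commuting hyperbolic elements $H,Y$ lie in a maximal $\mathbb R$-split abelian subalgebra of $\bar{\mathfrak g}$. Its centralizer $M$ in $\bar G$ contains $q(\Delta)$ and has $\nu(G)$ components. Its identity component $M^0$ centralizes $H$ and $Y$, so $M^0\subset q(J)$.

If $d\in\Delta$ and $q(d)\in M^0$, then $d\in J(Z\cap R)=JR^0=J\subset Q$. Such elements form a subgroup of index at most $\nu(G)$ in $\Delta$.

**Proof of (3).** If $N=0$, then $J=G^0$ and we are done. Otherwise fix $\varepsilon$ so small that $\exp(\tau\xi_\varepsilon)\in U$. For all large $t$ we have $\exp(t\xi_\varepsilon)\in U$, so
$$a_t:=\exp(t\xi_\varepsilon)\exp(-t\xi)\in A\cap G^0.$$
In $\bar G$,
$$q(a_t)=e^{t(H+E+W_\varepsilon)}e^{-t(H+E+N)}=e^{tW_\varepsilon}e^{-tN}.$$
Since $G^0\cap R=R^0$ and $N\in\mathfrak j_0$, we get $\exp(tW_\varepsilon)\in a_tJ\subset A$ for all large $t$.

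By hypothesis, a positive power of the element $c$ in (3) lies in the group $Q$. Multiplying on the right by its negative powers gives $\exp(\mathbb RW_\varepsilon)\subset A$.

The subalgebra $\operatorname{span}(N,Y,N')\oplus\mathfrak r^0$ is $\mathcal D$-invariant. By the Iwasawa decomposition, its connected subgroup is
$$\exp(\mathbb RW_\varepsilon)\exp(\mathbb RY)\exp(\mathbb RN)R^0\subset AJ=A.$$
So this subgroup lies in $Q$. Finally, $\mathfrak j_0$ and $N'$ generate $\mathfrak g^0$, because an $\mathfrak{sl}_2$-module is generated by its vectors of nonnegative weight. Hence $G^0\subset Q$. ∎

**Corollary 4.** *Suppose $\nu(G)<\infty$ or $n<\infty$. Then every regular point $y$ satisfies*
$$(S\cdot y)\,G^{+,0}=S\cdot y,\qquad (S^{-1}\cdot y)\,G^{-,0}=S^{-1}\cdot y,\tag{4}$$
*and $\Delta_y=\{d\in\Delta:\mathcal C(y)d=\mathcal C(y)\}$ has finite index in $\Delta$.*

*Proof.* By (1), right translation by $d\in\Delta$ commutes with the action of $\hat G$. So it permutes the control sets, and $\mathcal C(y)d=\mathcal C(yd)$. By Lemma 1, $d\in\Delta_y$ if and only if both $yd$ and $yd^{-1}$ lie in $S\cdot y$. This is also equivalent to both lying in $S^{-1}\cdot y$. With $U=y^{-1}Sy$, this says
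$$\Delta_y=\Delta\cap Q(U)=\Delta\cap Q(U^{-1}).$$

If $n<\infty$, this group has finite index because it is a stabilizer for an action on a finite set. If $\nu(G)<\infty$, it has finite index by Proposition 3(2).

Proposition 3 now gives $G^{+,0}\subset Q(U)$. Applied to $U^{-1}$, with $-\xi$ in place of $\xi$, it gives $G^{-,0}\subset Q(U^{-1})$. Since $S^{\pm1}\cdot y=y\,(U^{\pm1}\cdot e)$, (4) follows. ∎

## 4. All control sets are translates

In §§4–6 we assume that $n>0$, and that $\nu(G)<\infty$ or $n<\infty$. We prove (a)–(c) under this assumption. Since $|\pi_0(P_\Lambda)|\le\nu(G)$ by (F3), this also proves $n\le\nu(G)$, and hence all of Theorem A.

Fix $x\in\operatorname{int}\mathcal C$, so that $\mathcal C=\mathcal C(x)$. Write
$$y\rightsquigarrow y'\quad\Longleftrightarrow\quad(S\cdot y)\cap y'G^0\ne\emptyset .$$
This relation has three properties.

- **(R1)** It is transitive, and $y\rightsquigarrow y'\iff yz\rightsquigarrow y'z$ for $z\in Z$. This follows from (1) and Lemma 2(1).
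- **(R2)** If $y$ or $y'$ is regular, then $y\rightsquigarrow y'\iff y'\in S\cdot y$. This follows from (4).
- **(R3)** For regular $y$ and $z\in Z$,
$$\{w:yz\rightsquigarrow w\}=(S\cdot y)z,\qquad\{w:w\rightsquigarrow yz\}=(S^{-1}\cdot y)z.$$
Both sets contain $yz$. The first is right $G^{+,0}$-invariant and the second is right $G^{-,0}$-invariant. This follows from (R1), (R2), (4) and Lemma 2(1).

Let $\Gamma'=\{z\in Z:x\rightsquigarrow xz\}$. By (R1) it is a semigroup. It contains $G^0\Delta_x$, which is a normal subgroup of finite index in $Z$ by (2) and Corollary 4. A nonempty subsemigroup of a finite group is a subgroup, so $\Gamma'$ is a subgroup of finite index in $Z$. Consequently
$$xz\rightsquigarrow xz'\iff\Gamma'z=\Gamma'z'\iff xz'\rightsquigarrow xz.\tag{5}$$

If $z\in\Gamma'$, then (5) and (R3) give $\mathcal Cz=\mathcal C$. Conversely, if $\mathcal Cz=\mathcal C$, then $xz\in S^{-1}\cdot x$, so $z\in\Gamma'$. Thus $\Gamma'=\Gamma$.

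**Proof of (a).** The equality $\mathcal CG^0=\mathcal C$ follows from (4).

Let $\mathcal C'$ be a control set with nonempty interior. By Lemma 2(3), there is $y\in\operatorname{int}\mathcal C'$ of the form
$$y=xz\,g^+g^-=xz'h^-h^+,\qquad z,z'\in Z,\quad g^\pm,h^\pm\in G^\pm .$$
Both $x$ and $y$ are regular, so (R3) gives
$$xz\rightsquigarrow xzg^+=y(g^-)^{-1}\rightsquigarrow y\rightsquigarrow y(h^+)^{-1}=xz'h^-\rightsquigarrow xz' .$$
By (5), also $xz'\rightsquigarrow xz$. Hence $xz\rightsquigarrow y\rightsquigarrow xz$.

By (R2) and Lemma 1, $xz$ is regular and $\mathcal C'=\mathcal C(xz)$. By (R2) and (R3),
$$\mathcal C(xz)=\mathcal Cz\qquad\text{whenever }z\in Z\text{ and }xz\text{ is regular}.\tag{6}$$
So $\mathcal C'=\mathcal Cz$.

Finally, suppose a trajectory leads from $\mathcal C(xz_1)$ to $\mathcal C(xz_2)$. Then the open set $S^{-1}\cdot(xz_2)$ meets $\operatorname{cl}(S\cdot(xz_1))$, so $xz_1\rightsquigarrow xz_2$. By (5) and (6), the two control sets coincide. ∎

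## 5. The index of $\Gamma$

We prove (b) by counting the components of $\tilde I$ in two ways.

The map $\rho(g,t)=q(g)e^{tX}$ is a surjective homomorphism $\hat G\to\bar G$, and $\Lambda=\rho(\mathcal S)$. Thus $\Lambda$ is path connected, and $\Lambda_0=\rho(S)$ is open in $\bar G$ and dense in $\Lambda$.

Put $\bar x=q(x)$ and $O=S\cdot x$. For $s=(g,t)$ we have $q(s\cdot x)=\rho(s)\bar xe^{-tX}$. Since $e^{tX}\in P^0$, (4) gives
$$q(O)=\Lambda_0\bar xP^0.$$
Changing $B$ only conjugates $P_\Lambda$, so we may assume $B\subset P$.

**Step 1: $\tilde I=\operatorname{cl}(\Lambda_0\bar xP)$.** Let $\Phi=\bar xP/B$, a compact subset of $\bar G/B$.

The set $I$ has nonempty interior because it is $\Lambda_0$-invariant. By (F3) it contains a point $\bar xg^-pB$ with $g^-\in\bar G^-$ and $p\in P$. Since $x$ is regular, $\bar xe^{\tau X}\bar x^{-1}\in\Lambda$ for some $\tau>0$. Its powers send this point to
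$$\bar x\,(e^{k\tau X}g^-e^{-k\tau X})\,e^{k\tau X}pB.$$
These points accumulate on $\Phi$, so $I$ contains some $b\in\Phi$.

The group $G^{+,0}$ acts transitively on the compact connected space $P/B$. Choose a compact set $K\subset G^{+,0}$ with $q(K)b'=P/B$ for every $b'\in P/B$.

Let $U=x^{-1}Sx$. By (4), for each $k\in K$ there is $t_k$ with $(k,t_k)\in U$. The semigroup $U$ is open and contains $(e,t)$ for all large $t$. By compactness, $K\times\{t\}\subset U$ for some $t$. Thus $\bar xq(K)e^{tX}\bar x^{-1}\subset\Lambda_0$, and $\Phi\subset\Lambda_0b\subset I$.

So $\operatorname{cl}(\Lambda_0\Phi)$ is a nonempty closed invariant subset of $I$, and therefore equals $I$. This proves Step 1.

It follows that $P\subset P_\Lambda$. Also $Oz$ depends only on the coset $\Gamma z$, by (5) and (R3). Hence
$$\tilde I=\bigcup_{\Gamma z\in\Gamma\backslash Z}\operatorname{cl}q(Oz).\tag{7}$$
This union is finite. Each of its sets is a right translate of $\operatorname{cl}(\Lambda\bar xP^0)$, so it is closed, connected and left $\Lambda$-invariant.

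**Step 2: the union (7) is disjoint.** Suppose $\operatorname{cl}q(Oz_1)$ meets $\operatorname{cl}q(Oz_2)$. The intersection is $\Lambda_0$-invariant, so it has nonempty interior. Each open set $q(Oz_i)$ meets that interior in a dense subset. So $q(Oz_1)\cap q(Oz_2)$ is open and nonempty.

By Lemma 2(3), this set contains a point $q(xzg^-g^+)$ with $z\in Z$ and $g^\pm\in G^\pm$. For each $i$ there is then $r\in R$ with $xzg^-rg^+\in Oz_i$. Write $r=r^-r^0r^+$ by (F1). By (R3),
$$xz_i\rightsquigarrow xzg^-r^-\rightsquigarrow xz .$$
Now (5) gives $\Gamma z_1=\Gamma z=\Gamma z_2$. Thus $\tilde I$ has exactly $[Z:\Gamma]$ components.

**Step 3.** Let $I'$ be the image of $\tilde I$ in $\bar G/P_\Lambda$. Since $q(Z)\subset P_\Lambda$, it is the image of $\operatorname{cl}q(O)$, so it is connected. By (F4) it lies in a contractible open set, over which the bundle $\bar G\to\bar G/P_\Lambda$ is trivial. Since $\tilde I$ is the full preimage of $I'$, it is homeomorphic to $I'\times P_\Lambda$. Therefore
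$$[Z:\Gamma]=|\pi_0(P_\Lambda)|.$$
Together with (a), this proves (b). ∎

## 6. When every translate is a control set

Assume that $\mathcal D$ preserves a Levi subalgebra. Since $\delta$ is a polynomial in $\operatorname{ad}\xi$, we may take this subalgebra as $\mathfrak s$. Then $\xi-X$ centralizes $\mathfrak s$. Put
$$\eta=\xi-N=(\xi-X)+H+E.$$
This element commutes with $N,Y,N'$, and $\xi_\varepsilon=\eta+W_\varepsilon$.

Let $U=x^{-1}Sx$ and
$$\mathcal O=\{\zeta\in\hat{\mathfrak g}:\ \exp(t\zeta)\in U\text{ for some }t>0\}.$$
This set is open. For $g\in G$, the point $xg$ is regular if and only if $\operatorname{Ad}(g)\xi\in\mathcal O$.

By (4), the set of regular points is right $G^0$-invariant. In view of (6), (b) and $Z=Z_LG^0$, it suffices to show that $xz$ is regular for each $z\in Z_L$.

**Step 1: $\eta\in\mathcal O$.** The element $c$ of (3) lies in $G^0$. So by (4), $c^{-1}\exp(t_1\xi)\in U$ for some $t_1>0$. Choose a nondegenerate compact interval $T\subset(0,\infty)$ with $\exp(T\xi)\subset U$. For all small $\varepsilon$,
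$$c^{-1}\exp(t_1\xi_\varepsilon)\in U,\qquad\exp(T\xi_\varepsilon)\subset U.$$
Hence $c^{-1}\exp(t\xi_\varepsilon)\in U$ for all $t\ge t_2$, where $t_2$ depends only on $t_1$ and $T$. Take $\varepsilon$ so small that $t=2\pi/\varepsilon\ge t_2$. By (3),
$$\exp(t\eta)=c^{-1}\exp(t\xi_\varepsilon)\in U.$$

**Step 2: $\operatorname{Ad}(z)\eta\in\mathcal O$.** By Step 1 there is a neighbourhood $V$ of $e$ in $G$ with $V\exp(t\eta)\subset U$ for all large $t$. Since $\operatorname{Ad}(z)$ fixes $\xi-X$ and $H$,
$$\exp(t\operatorname{Ad}(z)\eta)=\big(z\exp(tE)z^{-1}\exp(-tE)\big)\exp(t\eta).$$
The commutator in brackets is a continuous function of the class of $\exp(tE)$ in the adjoint group of $\mathfrak s$. Since $E$ is elliptic, this class comes arbitrarily close to the identity at arbitrarily large times. At such times the commutator lies in $V$.

**Step 3.** As $a\to-\infty$,
$$\operatorname{Ad}(z\exp(aY))\xi=\operatorname{Ad}(z)(\eta+e^{2a}N)\longrightarrow\operatorname{Ad}(z)\eta .$$
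Since $\mathcal O$ is open, $xz\exp(aY)$ is regular for some $a$. As $\exp(aY)\in G^0$, the point $xz$ is regular. This proves (c) and completes the proof of Theorem A. ∎

## 7. Sharpness

Say that a system has *small full controls* if the $X^j$ form a basis of $\mathfrak g$ and $\Omega$ is a sufficiently small compact ball about $0$. Constant controls then show that $\exp(\tau\xi)\in S$ for small $\tau>0$. So $e$ is regular and $\mathcal A=S\cdot e$ is open.

**Proof of Theorem B.** Let $P\subset\bar G$ be parabolic. Choose a hyperbolic element $H$ of a Levi subalgebra that defines $P$ as in (F3). Let $\varphi_t$ be conjugation by $\exp(tH)$, and use small full controls.

Every $z\in Z_L$ is fixed by $\varphi_t$. By (1), each $\mathcal C(e)z$ is a control set.

On $\bar G/P^0$, the base point $o$ is a zero of the vector field induced by $H$. Its linearization there is $\operatorname{ad}H$ on $\bar{\mathfrak g}/\operatorname{Lie}(P)$, which has negative eigenvalues. Take a sublevel set of a local quadratic Lyapunov function, so small that it meets the discrete set $P/P^0$ only in $o$. For small $\Omega$ this sublevel set is $\Lambda$-invariant. Hence $q(\mathcal A)\cap P\subset P^0$.

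If $\mathcal C(e)z=\mathcal C(e)z'$ with $z,z'\in Z_L$, then $z'z^{-1}\in\mathcal A$, so $q(z'z^{-1})\in P^0$. Since $q(Z_L)$ meets every component of $P$, we obtain $n\ge|\pi_0(P)|$.

For $P=B$, Theorem A now gives $n=\nu(G)$. If $\nu(G)<\infty$, then Theorem A(b) and the inclusion $P\subset P_\Lambda$ from §5 give $n=|\pi_0(P)|$ for every $P$. ∎

**Proof of Corollary C.** Part 1 follows at once from Theorems A and B.

A parabolic subgroup of $\mathrm{SL}_d(\mathbb R)$ with $k$ diagonal blocks has $2^{k-1}$ components. By Theorems A(c) and B, the nonzero values of $n$ are exactly $1,2,\dots,2^{d-1}$.

To obtain $n=0$, let $X$ be a nonzero traceless diagonal matrix with largest eigenvalue $\lambda>0$, and let the $X^j$ span $\mathfrak{so}(d)$. LARC holds because $\mathfrak{so}(d)$ is a maximal subalgebra that is not $\operatorname{ad}X$-invariant. The $X^j$ are skew-symmetric, so $\|\rho(g,t)\|\le e^{\lambda t}$ for all $(g,t)\in\mathcal S$.

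The image of $S$ under $(g,t)\mapsto(\rho(g,t),t)$ is open. If $y$ were regular, this image would contain a pair $(ye^{tX}y^{-1},t)$. It would then contain $(ye^{t'X}y^{-1},t)$ for some $t'>t$. The spectral radius $e^{\lambda t'}$ contradicts the norm bound. ∎

**Example 1: the Levi hypothesis in (c) is needed.** Let $G=\mathrm{SL}_2(\mathbb R)\ltimes\mathbb R^2$, viewed as a group of affine maps of the plane. Let $\varphi_t$ be conjugation by
$$\gamma_t(v_1,v_2)=(e^{-2t}v_1,\ v_2+t),$$
and use small full controls. The map $(g,t)\mapsto g\gamma_t$ identifies $\hat G$ with the group of orientation-preserving affine maps.

The elements of $\mathcal S$ are then time-$t$ maps of equations $\dot v=M(t)v+b(t)$, with $M(t)$ close to $\operatorname{diag}(-2,0)$ and $b(t)$ close to $e_2=(0,1)$. These maps and their linear parts preserve the cone $\mathcal K=\{v_2\ge|v_1|\}$. So $I$ is a proper subset of the projective line, $P_\Lambda=B$, and $|\pi_0(P_\Lambda)|=2$.

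If $y$ is regular, then $y\gamma_ty^{-1}\in S$ for some $t>0$. Hence
$$q(y)e_2=\lim_{k\to\infty}\frac{y\gamma_{kt}y^{-1}(0)}{kt}\in\mathcal K.$$
For $z\in Z\setminus G^0$, the matrix $q(z)$ is diagonal with negative entries, so $z$ is not regular. By Theorem A(a) and Lemma 1, $n=1<|\pi_0(P_\Lambda)|$.

**Example 2: the hypothesis $n<\infty$ is needed.** Let $G$ be the universal cover of $\mathrm{SL}_2(\mathbb R)$. It acts on the universal cover $\mathbb R$ of the projective line. Let $N$ be the nilpotent element inducing the vector field $\sin^2\theta\,\partial_\theta$. Let $\varphi_t$ be conjugation by $e^{tN}$, and use small full controls. Here $G^0=G$.

All the fields $N+\sum u_jX^j$ are positive at $\theta=\pi/2$, so $\Lambda$ preserves $[\pi/2,\infty)$. The flow $e^{tN}$ fixes $\theta=\pi$. Since $\mathcal A\subset\Lambda\exp(\mathbb RN)$, every $g\in\operatorname{cl}\mathcal A$ satisfies $g(\pi)\ge\pi/2$. Hence
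$$\mathcal C(e)\ne G=\mathcal C(e)G^0.$$
So (a) fails, and Theorem A forces $n=\infty$.

This example also shows that the controllability theorem of [6] (open reachable set and purely imaginary spectrum imply controllability) does not extend to all connected Lie groups. By Corollary 4, it does extend to all groups with $\nu(G)<\infty$.
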